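\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathsf M}
\newcommand{\V}{\mathsf V}
\newcommand{\h}{\mathfrak h}
\newcommand{\tr}{\mathfrak t}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}

\begin{document}

\title[On constant-cycle Lagrangians]{On constant-cycle Lagrangians and the tautological rings of Hilbert schemes of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barros, Flapan, Marian and Silversmith conjectured that Lagrangian constant-cycle subvarieties of moduli spaces of sheaves on a $K3$ surface $X$ have tautological Chow class. We disprove this conjecture. If $X$ is dominated by a Kummer surface and has transcendental rank $b$, it holds for $X^{[n]}$ if and only if $n<(b+2)(b+3)/2$. Below the same bound it holds in cohomology for every $X$. We also show that a single counterexample in cohomology forces the motive of $X$ to be finite-dimensional.
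\end{abstract}

\maketitle

\section{Introduction}

Constant-cycle subvarieties are expected to govern the Chow ring of a holomorphic symplectic variety \cite{V2}, as rational curves do on a $K3$ surface. Let $X$ be a complex projective $K3$ surface, and let $c\in CH_0(X)$ be the Beauville--Voisin class \cite{BV}. Chow groups and cohomology have rational coefficients throughout.

A moduli space $\M$ of stable sheaves on $X$ carries a special zero-cycle $c_\M$. A point $F\in \M$ has this class exactly when $c_2(F)$ is a multiple of $c$ \cite{MZ}. By a \emph{constant-cycle Lagrangian} we mean a subvariety of $\M$ of half dimension, all of whose points have class $c_\M$. We write $\Lag(\M)\subset CH_\star(\M)$ for the span of their classes.

In \cite{BFMS}, tautological rings $R_\star(\M\times X^k)$ are built from the Chern classes of the universal sheaf, the diagonals and divisors of $X$, and $c$, by taking products and pushing forward along copies of $X$. Besides their product identities, the authors propose the following two statements.

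\begin{conjecture}[{\cite[Conjecture 3]{BFMS}}]\label{A}
$\Lag(\M)\subset R_\star(\M)$.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 2]{BFMS}}]\label{B}
The rings $R_\star(\M\times X^k)$ inject into cohomology.
\end{conjecture}

Let $T\subset H^2(X)$ be the transcendental cohomology, and set
$$b=\dim T=22-\rho(X),\qquad N_X=\frac{(b+2)(b+3)}{2}.$$
Our first result shows that Conjecture \ref{A} is false, and locates the failure exactly.

\begin{theorem}\label{kummer}
Suppose that there is a dominant rational map from a Kummer surface to $X$. Then Conjecture \ref{A} holds for $X^{[n]}$ if and only if $n<N_X$. For every $n\geq N_X$ there is a constant-cycle Lagrangian in $X^{[n]}$ which is not even homologous to a tautological class.
\end{theorem}

The hypothesis holds for all $X$ with $\rho(X)\geq 19$, by \cite{Mo} and \cite{Ma}. On the Fermat quartic, for instance, the conjecture is true for $n\leq 9$ and false for $n\geq 10$.

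The same bound applies to an arbitrary surface. The Chow--K\"unneth decomposition of $X$ defined by $c$ induces one of $X^{[n]}$ \cite{dCM}. For $\alpha\in CH^n(X^{[n]})$, let
$$\alpha_w\in CH^n\big(\h^{2n+2w}(X^{[n]})\big)$$
be its component of \emph{weight} $w$. Components of nonzero weight are homologically trivial. Murre's conjecture (B) \cite{Mu} predicts that there are no nonzero classes of positive weight.

\begin{theorem}\label{range}
Let $X$ be any projective $K3$ surface and let $\alpha\in\Lag(X^{[n]})$. Then $\alpha_w=0$ for $w<0$. If $n<N_X$, the class $\alpha_0$ is tautological.
\end{theorem}

Thus for $n<N_X$, Conjecture \ref{A} holds in cohomology, and follows in the Chow ring from Murre's conjecture. In Picard number one the range is $n\leq 275$.

We next describe the image of $\Lag(X^{[n]})$ in cohomology. Call a class in $H^{2n}(X^{[n]})$ \emph{Lagrangian} if its product with the holomorphic symplectic form is zero.

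\begin{theorem}\label{alt}
All Lagrangian classes on $X^{[n]}$ are tautological if and only if $n<N_X$. Moreover, each projective $K3$ surface $X$ satisfies exactly one of the following.
\begin{enumerate}
\item[(a)] For every $n$, the cohomology classes of constant-cycle Lagrangians span the space of tautological Lagrangian classes on $X^{[n]}$.
\item[(b)] For every $n$, they span the space of all Lagrangian classes on $X^{[n]}$.
\end{enumerate}
In case \textup{(b)}, the Chow motive of $X$ is finite-dimensional in the sense of Kimura, and Conjecture \ref{B} holds for all the products $X^{[n]}\times X^k$.
\end{theorem}

We record two consequences. The first concerns the problem, raised in \cite{V2}, of representing coisotropic classes by subvarieties.

\begin{corollary}
For $n<N_X$, every Lagrangian class on $X^{[n]}$ is a linear combination of classes of constant-cycle Lagrangians.
\end{corollary}

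\begin{corollary}
For every projective $K3$ surface $X$, either Conjecture \ref{A} holds in cohomology for all $X^{[n]}$, or Conjecture \ref{B} holds for all $X^{[n]}$.
\end{corollary}

The proofs rest on one observation. The weight zero part of a constant-cycle Lagrangian is invariant, \emph{modulo rational equivalence}, under the orthogonal Lie algebra of
$$V=H^0(X)\oplus T\oplus H^4(X).$$
Invariant tensors of $\mathfrak{so}(V)$ are built from the quadratic form, which is tautological, and the determinant, which is not. The determinant is alternating in $b+2$ variables. It can therefore appear on the Hilbert scheme only through a partition of $n$ with $b+2$ distinct parts, and this is the origin of $N_X$.

In cohomology, the Lie algebra action is due to Looijenga--Lunts and Verbitsky \cite{LL}, \cite{Ve}. Its lift to Chow groups of Hilbert schemes is studied in \cite{O1}, \cite{NOY}, and our operators are modeled on those. Constant-cycle Lagrangians and their classes are investigated in \cite{V2}, \cite{Lin}, and for Lagrangian planes in \cite{O2}. The first assertion of Theorem \ref{range} is close to the vanishing obtained by spreading in \cite[Remark 2]{BFMS}. Yin \cite{Y} found the link between orthogonal invariant theory, finite-dimensionality, and tautological relations on powers of $X$.

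We do not prove Conjecture \ref{B} for a general $K3$ surface. The surfaces for which we verify (b) were already known to have finite-dimensional motive. Case (b) also implies that the line $\det T\subset H^{2b}(X^b)$ is algebraic. For very general $X$ this is the essential case of the Hodge conjecture for powers of $X$ (cf.\ \cite{Va}), and we do not know which alternative holds there.

Theorem \ref{range} is proved in Section \ref{s2}, Theorem \ref{alt} in Section \ref{s3}, and Theorem \ref{kummer} in Section \ref{s4}.

\section{Constant-cycle Lagrangians and the orthogonal Lie algebra}\label{s2}

\subsection{Passage to powers of $X$}

For a tuple $a=(a_1,\dots,a_\ell)$ of nonzero integers, set
$$O(a)=\Big\{(x_1,\dots,x_\ell)\in X^\ell \ :\ \sum a_i\,([x_i]-c)=0\ \text{ in } CH_0(X)\Big\}.$$
Let $\cL(a)\subset CH_\ell(X^\ell)$ be the span of the $\ell$-dimensional subvarieties contained in $O(a)$. Let $R_\star(X^\ell)$ be the ring generated by the pullbacks of diagonals, divisors and $c$.

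We will often use the following consequence of refined intersection theory \cite[Chapter 8]{F}. If $\Gamma\subset Y\times Y'$ and $Z\subset Y$ are subvarieties, with $Y,Y'$ smooth and projective, then
\begin{equation}\label{support}
\Gamma_\star[Z]\ \text{ is represented by a cycle on the image of }\ \Gamma\cap(Z\times Y').
\end{equation}

For a partition $\lambda$ of $n$ with $\ell$ parts, let $\Gamma_\lambda\subset X^\ell\times X^{[n]}$ consist of the pairs $(x,\zeta)$ such that $\zeta$ has support cycle $\sum\lambda_ix_i$. It has dimension $n+\ell$. By \cite{dCM}, the pullbacks $\Gamma_\lambda^\star$ give an isomorphism
\begin{equation}\label{dcm}
CH_n(X^{[n]})\ \simeq\ \bigoplus_\lambda CH_\ell(X^\ell)^{\Aut\lambda},
\end{equation}
whose inverse is given by nonzero multiples of the $\Gamma_{\lambda\star}$. It comes from an isomorphism of motives, so it has analogues in cohomology and for $X^{[n]}\times X^k$.

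\begin{lemma}\label{reduce}
Under \eqref{dcm}:
\begin{enumerate}
\item[(i)] $\Lag(X^{[n]})$ corresponds to $\bigoplus\cL(\lambda)^{\Aut\lambda}$;
\item[(ii)] $R_n(X^{[n]})$ corresponds to $\bigoplus R_\ell(X^\ell)^{\Aut\lambda}$.
\end{enumerate}
Furthermore, $\Gamma_\lambda^\star$ maps $R_\star(X^{[n]}\times X^k)$ into $R_\star(X^{\ell+k})$.
\end{lemma}

\begin{proof}
For $(x,\zeta)\in\Gamma_\lambda$, the point $\zeta$ has the special class exactly when $x\in O(\lambda)$. Thus (i) follows from \eqref{support}.

The other statements are known, cf.\ \cite{MN}; we recall the argument. Up to a scalar, $\Gamma_\lambda^\star$ is the product of Nakajima operators $\mathfrak q_{-\lambda_1}\cdots\mathfrak q_{-\lambda_\ell}$. These are generated in the Chow ring by $\mathfrak q_{-1}$ and its derivative \cite{MN}, and both of the latter preserve the tautological rings \cite[Section 3]{BFMS}. This gives the last assertion and one inclusion in (ii).

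Conversely, let $\pi$ and $p$ be the projections of $X^{[n]}\times X^k$ to $X^{[n]}$ and $X^k$. Markman's formula for the diagonal \cite{M}, \cite{MZ} writes any class $\alpha$ as a sum of terms
$$\pi_\star\big(Q\cdot p^\star p_\star(P\cdot\pi^\star\alpha)\big),\qquad P,Q\in R_\star(X^{[n]}\times X^k).$$
If $\alpha=\Gamma_{\lambda\star}\beta$ with $\beta\in R_\star(X^\ell)$, then $p_\star(P\cdot\pi^\star\alpha)$ is the pushforward of $\beta\cdot\Gamma_\lambda^\star P$. It lies in $R_\star(X^k)$, so $\alpha$ is tautological.
\end{proof}

\subsection{The operators}

Until Section \ref{positive} we ignore Tate twists, that is, we allow correspondences of all degrees as morphisms. Write $\h$ for the motive of $X$ and $\mathbf 1$ for the unit, so that $CH_\star(X^\ell)=\Hom(\mathbf 1,\h^{\otimes\ell})$. With $D_i,D_i^\vee$ dual bases of $NS(X)_\Q$, the projector
$$\tau=\Delta-X\times c-c\times X-\sum D_i\times D_i^\vee$$
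defines the transcendental motive $\tr$. We have
$$\h=\V\oplus NS(X)_\Q,\qquad \V=\Q\,1\oplus\tr\oplus\Q\,c.$$
The motive $\V$ has realization $V$ and categorical dimension $\delta=b+2$.

Let $H$ act on $\h$ by $-1,0,1$ in degrees $0,2,4$. We give $\h$ the Mukai pairing $\langle u,v\rangle=\int u\cdot(-1)^Hv$. It is nondegenerate on $\V$, with dual tensor
$$\omega=\tau-1\otimes c-c\otimes 1\ \in\ R_\star(X^2).$$

It is convenient to write morphisms using variables. An identity which is multilinear in $x,y\in\tr$ and $u,v,w\in\V$ or $\h$ stands for an equality of morphisms out of the corresponding tensor product. It is thus an identity modulo rational equivalence. We write $\sum e_i\otimes e^i$ for $\omega$, so that a sum over $i$ means composition with $\omega$.

For $u,v\in\V$ define an operator on $\h$, skew for the Mukai pairing, by
$$\xi(u,v)\,w=\langle v,w\rangle\,u-\langle u,w\rangle\,v.$$
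We let it act on $\h^{\otimes\ell}$ by the Leibniz rule. A class $z\in CH_\star(X^\ell)$ is called \emph{invariant} if $\xi(u,v)z=0$. We have $H=\xi(1,c)$, and for $x\in\tr$ we set
$$E_x=\xi(c,x),\qquad F_x=\xi(1,x).$$
Evaluation on the summands of $\h$ gives
\begin{equation}\label{comm}
[H,E_x]=E_x,\qquad [H,F_x]=-F_x,\qquad [E_x,F_y]=\xi(x,y)+\langle x,y\rangle H.
\end{equation}
The eigenvalues of $H$ on $CH_\ell(X^\ell)$ correspond under \eqref{dcm} to the weights of the introduction.

The operator $E_x$ on $\h$ is multiplication by $x$. Indeed, by \cite{BV} the small diagonal of $X^3$ equals
$$\Delta_{12}c_3+\Delta_{13}c_2+\Delta_{23}c_1-c_1c_2-c_1c_3-c_2c_3.$$
When the first argument lies in $\tr$, only the first two terms survive. They give $x\cdot w=\langle x,w\rangle c-\langle c,w\rangle x$.

\subsection{Invariance}

For $z\in\cL(a)$, define the normalized class
$$z^\natural=(a_1^{-H}\otimes\cdots\otimes a_\ell^{-H})\,z.$$
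Normalization preserves weights and the ring $R_\star(X^\ell)$. It commutes with the permutations which fix $a$.

\begin{lemma}\label{spread}
If $z\in\cL(a)$, then $E_xz^\natural=0$.
\end{lemma}

\begin{proof}
Let $\nu=(\nu_1,\dots,\nu_\ell):Z\to X^\ell$ be a resolution of a subvariety of $O(a)$. The cycle
$$\gamma=\sum a_i\,(\nu_i\times\mathrm{id})^\star\tau\ \in\ CH^2(Z\times X)$$
vanishes on each fiber over $Z$. By \cite{BS}, it is a sum of pushforwards of divisor classes from varieties $D\times X$, where $D$ resolves a divisor of $Z$. As $H^1(X)=0$, such a divisor class is a sum of pullbacks from the two factors. It is therefore killed by $\tau$ acting on $X$. But $\tau$ fixes $\gamma$, so $\gamma=0$.

Pushing forward by $\nu$ gives $\sum a_iE_x^{(i)}z=0$, where the superscript indicates the factor. It remains to use $a_i^HE_xa_i^{-H}=a_iE_x$.
\end{proof}

\begin{lemma}\label{invariant}
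Let $z\in CH_\star(X^\ell)$ satisfy $E_xz=0$. Then $z_w=0$ for $w<0$, and $z_0$ is invariant.
\end{lemma}

\begin{proof}
Each $z_w$ is killed by $E_x$, so we may assume $Hz=wz$. Consider
$$\mathcal P=\bigoplus_{d\geq 0}\Hom(\Sym^d\tr,\ \h^{\otimes\ell}),$$
the space of polynomial functions of one variable $x\in\tr$. On $\mathcal P$ we have the operators $e=E_x$, $f=F_x$, $H$, and multiplication by $q=\langle x,x\rangle$. The last commutes with the others, and $[e,f]=qH$ by \eqref{comm}. Hence
$$e\,f^kz=k\Big(w-\frac{k-1}{2}\Big)\,q\,f^{k-1}z.$$
Since weights are bounded, $f^kz=0$ for large $k$. Applying $e$ repeatedly, we find an integer $s$ such that $q^sz=0$ if $w<0$, and $q^sfz=0$ if $w=0$.

To cancel $q$, let $\nabla$ be the Laplacian on $\mathcal P$, defined by contracting two arguments with $\tau$. The usual relation $[\nabla,q]=4\deg+2b$ holds, since it uses only the duality of $\tr$ and $\dim\tr=b$. For $g\in\mathcal P$ of degree $d\leq 1$ it gives
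$$\nabla(q^sg)=2s\,(2s+2d+b-2)\,q^{s-1}g.$$
The coefficient is positive for $s\geq 1$, so $q^sg=0$ implies $g=0$.

Thus $z=0$ if $w<0$. If $w=0$, then $z$ is killed by $E_x$, $H$ and $F_x$, and by \eqref{comm} also by $\xi(x,y)$.
\end{proof}

\subsection{Invariant classes with symmetry}

\begin{lemma}\label{casimir}
Let $z\in\Hom(\mathbf 1,\V^{\otimes m})$ be invariant. Suppose that the $m$ factors can be divided into fewer than $\delta$ blocks, with $z$ symmetric in each block. Then $z$ is a linear combination of permutations of $\omega^{\otimes m/2}$. In particular it is zero for odd $m$.
\end{lemma}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being clear. Let $s_{jk}$ exchange the factors $j$ and $k$. Let $t_{jk}$ contract them by the pairing and insert $\omega$ in their place. Expanding the definition of $\xi$ gives the Casimir identity
$$\frac12\sum_{i,i'}\xi(e_i,e_{i'})\,\xi(e^{i'},e^i)=m(\delta-1)+\sum_{j\neq k}(s_{jk}-t_{jk}).$$
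As $z$ is invariant, we obtain
\begin{equation}\label{cas}
\Big(m(\delta-1)+\sum_{j\neq k}s_{jk}\Big)z=\sum_{j\neq k}t_{jk}z.
\end{equation}
Each contraction of $z$ satisfies the hypotheses with $m-2$ factors. The right side of \eqref{cas} therefore has the required form.

The operator on the left is central in $\Q[S_m]$. By Young's rule, the $S_m$-module generated by $z$ involves only partitions $\mu$ with $r<\delta$ rows. On the $\mu$-isotypic part, $\sum_{j\neq k}s_{jk}$ acts by twice the sum of the contents of $\mu$, namely
$$\sum_{i=1}^r\mu_i(\mu_i+1-2i)\ \geq\ -2\sum_{i=1}^r(i-1)\mu_i\ \geq\ -m(r-1).$$
The last inequality holds because $\mu$ is decreasing. The eigenvalues on the left of \eqref{cas} are thus at least $m(\delta-r)>0$. Hence $z$ is obtained from the right side by applying an element of $\Q[S_m]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Let $z=\Gamma_\lambda^\star\alpha$, which lies in $\cL(\lambda)^{\Aut\lambda}$. By Lemmas \ref{spread} and \ref{invariant}, $z_w=0$ for $w<0$ and $z_0^\natural$ is invariant.

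If $n<N_X=1+2+\cdots+\delta$, then $\lambda$ has fewer than $\delta$ distinct parts. Expand $z_0^\natural$ using $\h=\V\oplus\bigoplus\Q D_i$ in every factor. The coefficients are classes in tensor powers of $\V$ to which Lemma \ref{casimir} applies. Hence $z_0\in R_\star(X^\ell)$, and Lemma \ref{reduce}(ii) ends the proof.
\end{proof}

\section{The determinant class and finite-dimensionality}\label{s3}

\subsection{Operations on constant-cycle Lagrangians}

Let $O(V)$ act on $H^\star(X)$, trivially on $NS(X)_\Q$. The space of $\mathfrak{so}(V)$-invariants in $H^\star(X)^{\otimes\ell}$ splits as
$$I_\ell=I_\ell^+\oplus I_\ell^-,$$
with $O(V)$ acting trivially on the first summand and by the determinant on the second. Fix a generator $\epsilon$ of $\bigwedge^\delta V\subset V^{\otimes\delta}$. By the first fundamental theorem \cite{W}, and up to permuting factors, $I_\ell^+$ is spanned by exterior products of divisors and copies of $\omega$, while $I^-_\ell$ is spanned by the $\epsilon\otimes\beta$ with $\beta\in I^+_{\ell-\delta}$.

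Let $L(a)$ be the space of cohomology classes of the $z^\natural$, for $z\in\cL(a)$. Lemmas \ref{spread} and \ref{invariant} show that $L(a)\subset I_\ell$.

\begin{lemma}\label{ops}
The space $L_\ell=L(a)$ depends only on $\ell$, and it contains $I_\ell^+$. The system $(L_\ell)$ is closed under permutations, exterior products, and contractions by the Mukai pairing.
\end{lemma}

\begin{proof}
The spaces $\cL(a)$ are clearly compatible with permutations and exterior products. Suppose $a_j=-a_k$, and let $a'$ be obtained by deleting these two entries. Restricting to $x_j=x_k$ and forgetting both factors maps $\cL(a)$ to $\cL(a')$, by \eqref{support}. On normalized classes this is contraction by the Mukai pairing, because
$$\int a_j^Hu\cdot(-a_j)^Hv=\langle u,v\rangle.$$

By the theorem of Bogomolov and Mumford \cite{MM}, an ample class on $X$ is a sum of rational curves. Hence $L(a_1)$ contains $NS(X)_\Q$.

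We claim that $\omega\in L(a_1,a_2)$ for all $a_1,a_2$. The construction is of the kind used for $K$-correspondences in \cite{V1}. By \cite{MM} again, there is a family of smooth genus one curves $Y\to B$ over a curve, with a dominant morphism $\phi:Y\to X$. The image of a general fiber meets a fixed ample sum of rational curves. After a base change, we may therefore choose a zero section whose image in $X$ consists of points of class $c$. Then $P\mapsto[\phi(P)]-c$ is additive on each fiber, so
$$\big(\phi(a_2P),\ \phi(-a_1P)\big)\in O(a_1,a_2)\qquad\text{for all }P\in Y.$$
The closure of this locus is a surface, which lies in $O(a_1,a_2)$ by specialization. Its normalized class belongs to $I_2=\Q\,\omega\oplus NS(X)_\Q^{\otimes2}$. The coefficient of $\omega$ is nonzero since the surface dominates $X$. This proves the claim, and the inclusion $I_\ell^+\subset L(a)$.

In particular, $L(-a_j,a_j')$ contains the tensor $\omega+\sum D_i\otimes D_i^\vee$ dual to the Mukai pairing. Multiplying by it and contracting replaces $a_j$ by $a_j'$ without changing the normalized class. So $L(a)$ is independent of $a$, and all contractions are allowed.
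\end{proof}

\begin{lemma}\label{dich}
Either $L_\ell=I_\ell^+$ for all $\ell$, or $L_\ell=I_\ell$ for all $\ell$.
\end{lemma}

\begin{proof}
If the first statement fails, there is a nonzero $z\in L_\ell\cap I_\ell^-$. The Mukai pairing is nondegenerate on $I_\ell^-$. After a permutation we may thus assume $\langle z,\epsilon\otimes\beta\rangle\neq0$ for some $\beta\in I^+_{\ell-\delta}$. Contracting $z$ with $\beta$ gives a nonzero element of $L_\delta\cap I_\delta^-$. As $I_\delta^-=\Q\,\epsilon$, we get $\epsilon\in L_\delta$, and Lemma \ref{ops} gives the second statement.
\end{proof}

\subsection{The Kimura relation}

\begin{lemma}\label{kimura}
If $\epsilon\in L_\delta$, then $\bigwedge^{b+1}\tr=0$.
\end{lemma}

\begin{proof}
Choose $z\in\cL(1,\dots,1)$ with cohomology class $\epsilon$. Let $\eta\in\Hom(\mathbf 1,\bigwedge^\delta\V)$ be the projection of $z_0$. It is invariant, and its cohomology class is $\epsilon$. Therefore $\langle\eta,\eta\rangle$ is a nonzero rational number.

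On the exterior powers of $\V$, let $\psi(u)$ be wedge product with $u$ and let $\iota(v)$ be contraction with $v$. As for vector spaces, we have
$$\psi(u)\iota(v)+\iota(v)\psi(u)=\langle u,v\rangle,\qquad \xi(u,v)=\psi(u)\iota(v)-\psi(v)\iota(u).$$
Moreover $\sum\psi(e_i)\iota(e^i)$ is the degree operator, and $\sum\psi(e_i)\psi(e^i)=0$ because $\omega$ is symmetric. Invariance of $\eta$ now gives
$$0=\sum\psi(e_i)\,\xi(u,e^i)\,\eta=-\delta\,\psi(u)\,\eta.$$
So $\eta$ is killed by every $\psi(u)$. For degree reasons it is also killed by any $\delta+1$ contractions. Moving the operators $\psi$ to the right, we find
$$0=\psi(u_0)\cdots\psi(u_\delta)\,\iota(v_\delta)\cdots\iota(v_0)\,\eta=\det\big(\langle u_j,v_k\rangle\big)_{0\leq j,k\leq\delta}\cdot\eta.$$
Pairing with $\eta$ shows that this determinant is zero. Under the self-duality of $\V$, it is a nonzero multiple of the antisymmetrizer of $\V^{\otimes(\delta+1)}$. Thus $\bigwedge^{b+3}\V=0$, and so its summand $\bigwedge^{b+1}\tr$ vanishes.
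\end{proof}

\subsection{Proof of Theorem \ref{alt}}

Let $\sigma$ be the symplectic form of $X$. The class of the symplectic form of $X^{[n]}$ is pulled back from the symmetric product. Under \eqref{dcm} it therefore acts as $\sum\lambda_iE_\sigma^{(i)}$, which becomes $E_\sigma$ after normalization.

A rational class killed by $E_\sigma$ is killed by $E_x$ for all $x\in T$, since $T$ is the smallest rational subspace whose complexification contains $\sigma$. Lemmas \ref{invariant} and \ref{casimir} hold in cohomology, with the same proofs. The first of them identifies the space of Lagrangian classes with
$$\bigoplus_\lambda I_\ell^{\Aut\lambda}.$$

Classes from $R_\star(X^\ell)$ are fixed by the reflections of $T$, which act by $-1$ on $I_\ell^-$. On the other hand, $I_\ell^+$ consists of classes from $R_\star(X^\ell)$. By Lemma \ref{reduce}, the tautological Lagrangian classes therefore form the subspace $\bigoplus(I_\ell^+)^{\Aut\lambda}$. By the same lemma, the constant-cycle Lagrangians span $\bigoplus L_\ell^{\Aut\lambda}$.

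For $n<N_X$, Lemma \ref{casimir} gives $(I_\ell^-)^{\Aut\lambda}=0$ for all $\lambda$. For $n\geq N_X$, the partition with parts
$$1,\ 2,\ \dots,\ \delta-1,\ \delta+n-N_X$$
has no automorphisms, and $\epsilon$ defines a Lagrangian class which is not tautological. This proves the first assertion. The alternative is Lemma \ref{dich}.

In case (b), the motive of $X$ is finite-dimensional by Lemma \ref{kimura}. By \cite{Y}, all the rings $R_\star(X^m)$ then inject into cohomology. The operators $\Gamma_\lambda^\star$ embed $R_\star(X^{[n]}\times X^k)$ in a sum of such rings, compatibly with cycle classes. Conjecture \ref{B} follows. \qed

\section{Surfaces dominated by Kummer surfaces}\label{s4}

Let $A$ be an abelian surface with Kummer surface $K$, and let $K\dashrightarrow X$ be dominant. Theorem \ref{kummer} will follow from two facts: $X$ is in case (b), and its constant-cycle Lagrangians have no components of positive weight.

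\subsection{Lagrangians from orthogonal matrices}

For a dominant rational map $f:S\dashrightarrow S'$ of smooth projective surfaces, let $f_\star$ denote the action of its closed graph. Every point $(p,p')$ of this graph satisfies
\begin{equation}\label{graph}
[p']=f_\star[p]\quad\text{in } CH_0(S').
\end{equation}
Indeed, $f$ is resolved by point blowups, and any two points over $p$ are joined by a chain of rational curves.

Let $f:A\dashrightarrow K$ be the quotient map. For $g\in O_4(\Q)$, choose $d>0$ with $dg$ integral. Let $B_g\subset A^4\times A^4$ be the image of
$$A^4\to A^4\times A^4,\qquad p\mapsto(d\,p,\ dg\,p).$$
It is an abelian subvariety of dimension $8$.

\begin{lemma}\label{abelian}
The class $f_\star^{\otimes8}[B_g]$ on $K^8$ lies in $\cL(1,1,1,1,-1,-1,-1,-1)$.
\end{lemma}

\begin{proof}
For the Pontryagin product, the ideal of degree zero cycles in $CH_0(A)$ has cube zero \cite{Bl}. Hence $l(p)=\log[p]$ is additive in $p$, and
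$$[p]=[0]+l(p)+\tfrac12\,l(p)^2.$$
Since $f_\star[p]=f_\star[-p]$, we have $f_\star l(p)=0$. For $(p,p')\in B_g$ we have $l(p_j')=\sum_kg_{jk}\,l(p_k)$. As $g$ is orthogonal, it follows that $\sum l(p'_j)^2=\sum l(p_k)^2$. Therefore
$$\sum f_\star[p_k]=\sum f_\star[p_j'].$$
We conclude by \eqref{graph} and \eqref{support}.
\end{proof}

Let $S=H^{\mathrm{even}}(A)$, a space of dimension $8$. The operator $H$ and the Mukai pairing are defined on $S$ as before.

\begin{lemma}\label{howe}
Some linear combination of the classes $[B_g]\in H^\star(A^8)$ lies in $S^{\otimes 8}$, and becomes a generator of $\bigwedge^8S$ when $(-1)^H$ is applied to the last four factors.
\end{lemma}

\begin{proof}
Let $W=H^1(A)$. Then
$$H^\star(A^4)=\textstyle\bigwedge(W\otimes\Q^4)=\big(\bigwedge W\big)^{\otimes4}.$$
As a correspondence from the second copy of $A^4$ to the first, $B_g$ acts on this space by a nonzero multiple of $g^\star$. The group $O_4(\Q)$ is Zariski dense in $O_4$. So the classes $[B_g]$ span the algebra $\mathcal A$ of operators generated by $O_4$.

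We determine $\mathcal A$ by Howe duality \cite{H}. The full endomorphism algebra is the Clifford algebra of $(W\oplus W^\vee)\otimes\Q^4$. Its associated graded is an exterior algebra, whose $O_4$-invariants are generated in degree two by the first fundamental theorem. These quadratic invariants give the diagonal action on $(\bigwedge W)^{\otimes4}$ of
$$\mathfrak g=\mathfrak{so}(W\oplus W^\vee),$$
where $\bigwedge W$ is the spin representation. Thus $\mathfrak g$ generates the commutant of $\mathcal A$. By the double centralizer theorem, $\mathcal A$ is the algebra of all operators commuting with $\mathfrak g$.

Now $S$ is a half-spin representation of $\mathfrak g$. Its invariant form is $\int u^t\cdot v$, where $t$ is the reversal of the exterior algebra, and this is minus the Mukai pairing. Hence $\mathfrak g$ commutes with the star operator of $\bigwedge^4S$ defined by the Mukai pairing and a generator of $\bigwedge^8S$. It also commutes with the natural projection
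$$\textstyle\big(\bigwedge W\big)^{\otimes4}\to S^{\otimes4}\to\bigwedge^4S.$$
The composite of the two therefore belongs to $\mathcal A$. Its kernel with respect to the Mukai pairing generates $\bigwedge^8S$. The Mukai and Poincar\'e pairings differ by $(-1)^H$, which gives the statement.
\end{proof}

\begin{lemma}\label{caseb}
The surface $X$ is in case \textup{(b)} of Theorem \ref{alt}.
\end{lemma}

\begin{proof}
The map $f_\star:S\to H^\star(K)$ is injective and preserves degrees. Its image is the sum of the space $V$ for $K$ and a space of divisor classes. By Lemmas \ref{abelian} and \ref{howe}, the space $L_8$ for $K$ contains a generator of $\bigwedge^8(f_\star S)$. A reflection of the transcendental space changes its sign, so $L_8\neq I_8^+$. By Lemma \ref{dich}, $K$ is in case (b).

Now choose a tuple $a$ of length $\delta$ with $\sum a_i=0$. Then $O(a)$ is defined by $\sum a_i[x_i]=0$. By \eqref{graph} and \eqref{support}, the map $K\dashrightarrow X$ sends $\cL(a)$ for $K$ into $\cL(a)$ for $X$. It also induces a degree-preserving isomorphism between the spaces $V$ of the two surfaces, since their transcendental Hodge structures are irreducible. Therefore $\epsilon\in L_\delta$ for $X$.
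\end{proof}

\subsection{Vanishing in positive weight}\label{positive}

We now keep track of Tate twists, and write $\LL$ for the Lefschetz motive.

\begin{lemma}\label{pos}
Let $z\in CH^\ell(X^\ell)$ have weight $w>0$ and satisfy $E_xz=0$. Then $z=0$.
\end{lemma}

\begin{proof}
Put $U=\tr\otimes\LL^{-1}$. We first show that
\begin{equation}\label{level}
\textstyle\bigwedge^kU\ \text{ is a direct summand of }\ \h^1(A)^{\otimes2}\otimes\LL^{-1}\quad\text{for all }k.
\end{equation}
Fix a polarization of $A$, and let $P\subset H^2(A)$ be the five-dimensional primitive part. The rational map $A\dashrightarrow X$ makes $T$ a summand of $P$, by algebraic correspondences. As a representation of $Sp_4$, each nonzero $\bigwedge^kP$ is one of the three summands of
$$H^1(A)^{\otimes2}=\Q\oplus P\oplus\Sym^2H^1(A).$$
The $Sp_4$-equivariant maps between tensor powers of $H^1(A)$ are built from the polarization, so they are algebraic. Thus \eqref{level} holds for homological motives. Both sides are finite-dimensional, the left one by Lemmas \ref{kimura} and \ref{caseb}. Kimura's nilpotence theorem \cite{K} lifts the splitting to Chow motives.

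Since $\bigwedge^{b+1}U=0$, the two fundamental theorems for the orthogonal group \cite{W} give a tensor functor $\Phi$ from representations of $O(T)$ to Chow motives, with $\Phi(T)=U$. Setting $M_w=H^{2\ell+2w}(X^\ell)$, we have
$$\h^{2\ell+2w}(X^\ell)=\Phi(M_w)\otimes\LL^{\ell+w}.$$
The operator $E$ is the image under $\Phi$ of the corresponding map $M_w\to T\otimes M_{w+1}$. Let $M'$ be the kernel of this map. By semisimplicity, the map is split injective on a complement of $M'$. Hence
$$z\in CH^\ell\big(\Phi(M')\otimes\LL^{\ell+w}\big).$$

Let $[\mu]$ be an irreducible constituent of $M'$, indexed by a partition $\mu$. We claim that $\mu_1\leq w$. This is clear for the determinant representation $\mu=(1^b)$. In all other cases, the largest weight of the Hodge cocharacter on $[\mu]$ is $\mu_1$, so $[\mu]$ contains a nonzero class of type $(p,q)$ with $p=\ell+w-\mu_1$. This class is killed by the symplectic form of $X^\ell$. Multiplication by that form is injective on $H^{p,q}$ for $p<\ell$, which proves the claim.

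The representation $[\mu]$ is a summand of a tensor product of $\mu_1$ exterior powers of $T$, one for each column. By \eqref{level}, the motive $\Phi([\mu])$ is then a summand of $\h^1(A)^{\otimes2\mu_1}\otimes\LL^{-\mu_1}$. The corresponding component of $z$ therefore lies in
$$CH^{\mu_1-w}\big(\h^1(A)^{\otimes2\mu_1}\big).$$
If $\mu_1<w$, the codimension is negative. If $\mu_1=w>0$, the codimension is zero and the motive has no cohomology in degree zero. In both cases the group vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kummer}]
Let $\alpha\in\Lag(X^{[n]})$. By Lemmas \ref{reduce}, \ref{spread} and \ref{pos}, it has no components of positive weight. Theorem \ref{range} then gives $\alpha=\alpha_0$, and shows that $\alpha$ is tautological when $n<N_X$.

Let $n\geq N_X$. By Lemma \ref{caseb} and Theorem \ref{alt}, the span of the constant-cycle Lagrangians in $H^{2n}(X^{[n]})$ contains a class which is not tautological. At least one of these subvarieties is therefore not homologous to a tautological class.
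\end{proof}

\end{document}
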